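\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\rank}{rank}

\title{S-Lemma with Two Equalities and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $f,h_1,h_2$ be quadratic functions on $\R^n$. For one constraint, the
S-lemma with equality certifies the implication $h_1=0\Rightarrow f\ge0$ by a
multiplier, and hence by a linear matrix inequality (LMI). We treat both aspects
for two constraints. Under a necessary condition at infinity, and up to the
usual regularization, the implication $h_1=h_2=0\Rightarrow f\ge0$ is equivalent
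to the existence of a closed chain of multipliers. We then determine, with no
hypothesis on $h_1,h_2$, when the set of admissible $f$ has an LMI description
with any number of auxiliary variables. This happens exactly for five degenerate
families of pencils; for a generic solvable pair it happens if and only if
$n\le3$. As an application, the Celis--Dennis--Tapia problem on two overlapping
ellipsoids has an exact semidefinite formulation if and only if one ellipsoid
contains the other or a combination of the constraints is a product of affine
functions. In general, therefore, no such formulation exists once $n\ge3$.
\end{abstract}

\section{Introduction}

Consider $f(x)=x^TAx+2a^Tx+c$ and $h_i(x)=x^TB_ix+2b_i^Tx+d_i$, $i=1,2$, with
$A,B_i$ symmetric. Suppose that $h_1$ takes both signs. The \emph{S-lemma with
equality} of Xia, Wang and Sheu \cite[Theorem 3]{XWS} says that $f\ge0$ on
$\{h_1=0\}$ if and only if $f+\mu h_1\ge0$ on $\R^n$ for some real $\mu$, apart
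from an explicit exception in which $h_1$ is affine. The lemma supplies a
certificate. It also describes all admissible $f$ by an LMI, so that minimizing
$f$ subject to $h_1=0$ is a semidefinite program (SDP). We ask what becomes of
these two conclusions for the statement
\begin{itemize}
\item[$({\rm E}_1)$] $h_1(x)=h_2(x)=0\ \Longrightarrow\ f(x)\ge0$.
\end{itemize}
The literal analogue of the certificate is
\begin{itemize}
\item[$({\rm E}_2)$] $f+\mu_1h_1+\mu_2h_2\ge0$ on $\R^n$ for some $\mu\in\R^2$.
\end{itemize}
It is too strong. Take $h_i=x_i^2-1$ and $f=(1+x_1)(1+x_2)$. Then $({\rm E}_1)$
holds. A nonnegative $f+\mu_1h_1+\mu_2h_2$ would vanish at three non-collinear
points, hence identically, which is impossible. However, with $l_0=1+x_1$,
$l_1=-x_1-x_2$, $l_2=1+x_2$ and $l_3=-l_0$,
\[
f+h_1+l_0l_1=0,\qquad f+h_2+l_1l_2=0,\qquad f+l_2l_3=0 .
\]
The three products $l_{j-1}l_j$ cannot all be positive, so these identities
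prove $({\rm E}_1)$. This suggests the following certificate.
\begin{itemize}
\item[$({\rm E}_3)$] For every $\epsilon>0$ there are $k\ge1$, vectors
$\mu^1,\dots,\mu^k\in\R^2$ and affine functions $l_0,\dots,l_k$ with $l_k=-l_0$
such that
\[
f+\mu^j_1h_1+\mu^j_2h_2+l_{j-1}l_j+\epsilon(x^Tx+1)\ge0\ \text{ on }\R^n,
\qquad j=1,\dots,k.
\]
\end{itemize}
As in the case of one equation, the behaviour at infinity matters:
\begin{itemize}
\item[$({\rm E}_\infty)$] $x^TB_1x=x^TB_2x=0\ \Longrightarrow\ x^TAx\ge0$.
\end{itemize}

The certificate $({\rm E}_3)$ is not an LMI, and our main question is whether
some LMI could replace it. A \emph{spectrahedral shadow}, or briefly a
\emph{shadow}, is a linear image of the intersection of a positive semidefinite
cone with an affine space. We say that $(h_1,h_2)$ \emph{has an LMI certificate}
if the set of all $f$ satisfying $({\rm E}_1)$ is a shadow. By duality, this
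means that the closed convex hull of $\{(x,xx^T):h_1(x)=h_2(x)=0\}$ is a shadow,
so that one SDP relaxation is exact for every objective.

To state the answer, put $N=n+1$ and
\[
H_i=\begin{bmatrix}B_i&b_i\\ b_i^T&d_i\end{bmatrix},\qquad q_i(z)=z^TH_iz,\qquad
Z=\{z\in\R^N:q_1(z)=q_2(z)=0\}.
\]
A \emph{member} is a matrix $\lambda_1H_1+\lambda_2H_2$ with
$0\ne\lambda\in\R^2$. For a \emph{complex member} we allow
$0\neq\lambda\in\mathbb C^2$. A point $z\in Z$ is \emph{regular} if $H_1z$ and
$H_2z$ are linearly independent.

\begin{ass}\label{as}
All of the following hold.
\begin{itemize}
\item[\rm(A1)] $Z$ has a regular point.
\item[\rm(A2)] Every member has rank at least $3$.
\item[\rm(A3)] Some member has rank at least $5$.
\item[\rm(A4)] No member of rank $3$ has its null space contained in $Z$.
\item[\rm(A5)] Up to scaling, at most one complex member has rank $3$.
\end{itemize}
\end{ass}

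We prove that \emph{an LMI certificate exists if and only if Assumption
\ref{as} fails}.

The theory of one constraint was refined by Nguyen and Sheu \cite{NS} and
recently completed by Wang, Sheu and Nguyen \cite{WSN}. For two constraints,
much of the literature gives conditions under which constant multipliers
suffice; see \cite{AZ,HN}. Agrachev and Lerario \cite{Ag,AL} showed that the
solvability of quadratic systems is governed by the topology of the eigenspaces
of their linear combinations. Blekherman and Dunbar \cite{BD} made this explicit
for three forms with a smooth determinantal curve. The mechanism behind
$({\rm E}_3)$ is theirs; we give it a finite algebraic form and a direct proof.

Exact SDP formulations with two constraints are known in special cases, such as
an ellipsoid cut by a half-space \cite{SZ}, two balls \cite{KOY}, and the
$3\times2$ Stiefel manifold \cite{ZCX}. For two general ellipsoids, which is the
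Celis--Dennis--Tapia (CDT) problem, successively stronger relaxations have been
proposed \cite{BA13,YB,An,BA26}. To our knowledge it was open whether an exact
one exists. Scheiderer \cite{Sch} found the first convex semialgebraic sets that
are not shadows; see also \cite{Fa,BKT}. Our negative results combine his
criterion with a polynomial of Stengle \cite{St}.

The contributions are as follows.
\begin{itemize}
\item Theorem \ref{chain} shows that $({\rm E}_3)$ is equivalent to
$({\rm E}_1)$ together with $({\rm E}_\infty)$, for all $f,h_1,h_2$.
(Sect.~\ref{s2})
\item Theorem \ref{yes} gives an LMI certificate whenever Assumption \ref{as}
fails. (Sect.~\ref{s3})
\item Theorem \ref{no} shows that there is none, of any size, when Assumption
\ref{as} holds. Corollary \ref{gen} treats generic pairs and Stiefel manifolds.
(Sect.~\ref{s4})
\item Theorem \ref{cdt} determines all pairs of ellipsoids for which the CDT
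problem has an exact SDP formulation. (Sect.~\ref{s5})
\end{itemize}

We write $\cN(M)$, $\cR(M)$ and $M^+$ for the null space, range and
pseudoinverse of $M$. For a quadratic form $h$ with matrix $H$, we put
$h\bullet X={\rm tr}(HX)$. A \emph{cone} $S\subseteq\R^N$ is a semialgebraic set
invariant under multiplication by nonzero reals. Let $l$ be the last coordinate
of $\R^N$ and $S^\circ=S\setminus\{l=0\}$. Thus $({\rm E}_1)$ says that the
homogenization of $f$ is nonnegative on $Z^\circ$. Standard facts on
semialgebraic sets are taken from \cite{BCR}.

\section{The S-lemma with two equalities}\label{s2}

\begin{thm}\label{chain}
The statements $({\rm E}_1)$ and $({\rm E}_\infty)$ hold together if and only if
$({\rm E}_3)$ holds.
\end{thm}

\begin{proof}
Together, $({\rm E}_1)$ and $({\rm E}_\infty)$ say that the homogenization of
$f$ is nonnegative on $Z$. Let $F$ be the matrix of the homogenization of
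$f+\epsilon(x^Tx+1)$.

\medskip\noindent\textbf{(Proof for sufficiency)} Homogenize the inequalities in
$({\rm E}_3)$ and let $z\in Z$. Since $l_k=-l_0$, some $l_{j-1}(z)l_j(z)$ is
nonpositive. Hence $z^TFz\ge0$. Now let $\epsilon\to0$.

\medskip\noindent\textbf{(Proof for necessity)} The form $z^TFz$ is positive on
$Z\setminus\{0\}$. By compactness there is $\delta>0$ with
\begin{equation}\label{pen}
z^TFz+\frac{q_1(z)^2+q_2(z)^2}{4\delta}>0\qquad\text{whenever }\|z\|=1 .
\end{equation}
Let $\phi_1(\mu)\le\phi_2(\mu)$ be the two lowest eigenvalues of
\[
M(\mu)=F+\mu_1H_1+\mu_2H_2-\delta\|\mu\|^2I .
\]
Both tend to $-\infty$ as $\|\mu\|\to\infty$. The derivative of $M$ in the
direction $d$ is $G_\mu(d)=d_1H_1+d_2H_2-2\delta(\mu^Td)I$. If $E$ is the
eigenspace of an eigenvalue $\theta$ of $M(\mu)$, then the eigenvalues of
$M(\mu+rd)$ near $\theta$ are $\theta+r\nu+O(r^2)$, where $\nu$ runs over the
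eigenvalues of $G_\mu(d)|_E$.

Suppose that $\theta\le0$. The forms $G_\mu(d)$ have no common unit zero
$z\in E$. Indeed, such a zero has $q_i(z)=2\delta\mu_i$, and then $\theta$ equals
the left side of \eqref{pen}. Two forms in at least three variables with no
common nontrivial zero have a positive definite combination \cite{Ca}. So one of
the following holds:
\begin{itemize}
\item[(R)] $G_\mu(d)|_E\succ0$ for some $d$;
\item[(C)] $\dim E=2$, and $G_\mu(d)|_E$ is indefinite for every $d\ne0$.
\end{itemize}
(In dimension two, a semidefinite combination can be perturbed to a definite
one, because there is no common zero.)

Let $c_1=\phi_1(\mu^*)$ be the maximum of $\phi_1$. If $c_1>0$, take $k=1$,
$\mu^1=\mu^*$ and $l_0=l_1=0$. Assume from now on that $c_1\le0$. On the open
set $\Omega=\{\phi_2>c_1\}$ the lowest eigenvalue is simple. Call a loop in
$\Omega$ \emph{odd} if a continuous unit eigenvector for $\phi_1$ changes sign
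along it. Oddness is invariant under homotopy in $\Omega$.

Odd loops exist. By maximality, the lowest eigenspace $E$ at $\mu^*$ is of type
(C). Hence a small circle $\mu^*+rd$, $\|d\|=1$, lies in $\Omega$, and its
lowest eigenline is uniformly close to the negative eigenline of
$G_{\mu^*}(d)|_E$. The traceless part of this $2\times2$ matrix depends linearly
and injectively on $d$. So the eigenline turns by $\pm\pi$ as $d$ goes round
once.

Let $c_2>c_1$ be the supremum of $\min_\gamma\phi_2$ over all odd loops
$\gamma$. We claim that $c_2>0$. Suppose not, and apply the alternative to the
eigenspace of $\phi_2$ at each point of the compact set $\{\phi_2=c_2\}$. A
point of type (C) is a strict local maximum of $\phi_2$. It is therefore the
centre of a closed disc in $\Omega$ on whose boundary $\phi_2<c_2$. A point of
type (R) is the centre of a disc on which, for a fixed $d$, we have
$z^TG_\mu(d)z\ge1$ for all unit eigenvectors $z$ of $\phi_2(\mu)$. Choose
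finitely many of these discs whose interiors cover $\{\phi_2=c_2\}$. For small
$\eta\in(0,c_2-c_1)$ they cover $\Gamma=\{|\phi_2-c_2|\le\eta\}$, and
$\phi_2<c_2-\eta$ on the boundaries of the (C)-discs.

An odd loop with $\phi_2>c_2-\eta$ avoids the (C)-discs, since it cannot cross
their boundaries and is not contractible in $\Omega$. Combine the directions $d$
by a partition of unity. This gives a smooth, compactly supported vector field
along which $\phi_2$ never decreases, and along which it increases at rate at
least $1$ on the part of $\Gamma$ outside the (C)-discs. In time $2\eta$ its
flow carries an odd loop with $\phi_2>c_2-\eta$ to one with
$\phi_2\ge c_2+\eta$. This contradiction proves the claim.

Take an odd loop $\mu(t)$, $0\le t\le1$, with $\phi_2>0$. Let $v(t)$ be a large
constant multiple of a continuous unit eigenvector for $\phi_1$. Then
$v(1)=-v(0)$ and $M(\mu(t))+v(t)v(t)^T\succ0$ for all $t$. By uniform
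continuity, $\mu^j=\mu(j/k)$ and $l_j(x)=(x^T,1)\,v(j/k)$ satisfy $({\rm E}_3)$
for large $k$.
\end{proof}

The condition $({\rm E}_\infty)$ follows from $({\rm E}_1)$ whenever $Z^\circ$
is dense in $Z$. For $h_2=0$, type (C) cannot occur, so $k=1$ suffices. If
moreover $h_1$ takes both signs and $B_1\ne0$, then $Z^\circ$ is dense in $Z$,
and the multiplier of $h_1$ stays bounded as $\epsilon\to0$. This recovers the
case $B_1\ne0$ of \cite[Theorem 3]{XWS}.

\section{LMI certificates when Assumption \ref{as} fails}\label{s3}

For a cone $S$, let $\cP(S)$ be the set of quadratic forms nonnegative on $S$.
Let $\cK(S)$ be the set of finite sums of matrices $zz^T$ with $z$ in the
closure of $S$. These are closed convex cones, dual to each other. The class of
shadows is closed under sums, intersections, linear images and preimages,
closure, and duality \cite{NP}. We call $S$ \emph{representable} if $\cP(S)$, or
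equivalently $\cK(S)$, is a shadow. Thus $(h_1,h_2)$ has an LMI certificate
exactly when $Z^\circ$ is representable. We use four known results.
\begin{itemize}
\item[(F1)] If $X\succeq0$ has rank $r\ge1$ and $h$ is a quadratic form, then
$X=\sum_{j=1}^rz_jz_j^T$ with $h(z_j)=(h\bullet X)/r$ for all $j$ \cite{SZ}. In
particular, $\{h=0\}$ and $\{h\le0\}$ are representable.
\item[(F2)] The closed convex hull of a semialgebraic set of dimension at most
one is a shadow \cite{SchC}. So every cone of dimension at most two is
representable.
\item[(F3)] A nonnegative polynomial of degree at most four in two variables is
a sum of squares (Hilbert). A univariate matrix polynomial that is positive
semidefinite on $\R$ is a sum of terms $B(t)^TB(t)$ of no larger degree
\cite{CLR}.
\item[(F4)] The convex hull of the matrices $zz^T$, where $z=(x,y)$ and
$x,y\in\R^3$ are orthonormal, is a spectrahedron \cite[Theorem 1.1]{ZCX}. So
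$J'=\{(x,y)\in\R^6:\|x\|=\|y\|,\ x^Ty=0\}$ is representable.
\end{itemize}

\begin{lem}\label{ops}
Finite unions of representable cones are representable. If $S$ is representable,
so is $S\times\R^m$. If $S$ is also closed, then so are $S\cap\{g=0\}$ for
$g\in\cP(S)$, the intersection of $S$ with any subspace, and any linear preimage
of $S$.
\end{lem}

\begin{proof}
We have $\cP(S\cup S')=\cP(S)\cap\cP(S')$. For the product we may assume that
$S$ spans its space. Taking a Schur complement shows that $\cP(S\times\R^m)$ is
the sum of $\cP(S)$ and the positive semidefinite forms. For closed $S$,
$\cK(S\cap\{g=0\})=\cK(S)\cap\{g\bullet X=0\}$. A subspace is the zero set of a
positive semidefinite form. Finally, $\varphi^{-1}(S)$ is linearly isomorphic to
$(S\cap\cR(\varphi))\times\cN(\varphi)$.
\end{proof}

\begin{lem}\label{pieces}
For any linear form $l$, the cone $S^\circ$ is representable in each of these
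cases.
\begin{itemize}
\item[\rm(a)] $S$ is the zero set of one quadratic form in a subspace.
\item[\rm(b)] $S=\bigcup_t\cN(M(t))$, where $M(t)$ is a matrix polynomial and
$t$ runs over all but finitely many reals.
\item[\rm(c)] $S=S'\times\R^m$, where $S'$ either has dimension at most two or
is generated by the points $(1,y,g_1(y),g_2(y))$, with $g_1,g_2$ quadratic forms
in at most two variables $y$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Either $S$ is a union of at most two subspaces, or the form is indefinite of
rank at least three. In the second case $S^\circ$ is empty or dense in $S$, and
(F1) applies.

(b) There is a matrix polynomial $B(t)$ whose columns span $\cN(M(t))$ for all
but finitely many $t$. If $l$ vanishes on $\cR(B(t))$ for all $t$, only finitely
many subspaces remain. Otherwise $F\in\cP(S^\circ)$ means that
$B(t)^TFB(t)\succeq0$ on $\R$ and that $F$ is positive semidefinite on finitely
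many further subspaces. Apply (F3).

(c) If $l$ involves the last $m$ variables, then $S^\circ$ is dense in $S$.
Otherwise $S^\circ=(S')^\circ\times\R^m$. For the second kind of $S'$, the cone
$(S')^\circ$ is empty or dense in $S'$. Apply (F2), (F3) and Lemma \ref{ops}.
\end{proof}

\begin{lem}\label{plane}
Suppose that {\rm(A2)} holds and that $Z$ contains no subspace of codimension
two. The latter is automatic under {\rm(A3)}. Then no neighbourhood in $Z$ of a
regular point lies in a hyperplane.
\end{lem}

\begin{proof}
Otherwise the restrictions of $q_1,q_2$ to the hyperplane vanish on a common
real hypersurface, so they have a common factor. If they are linearly dependent,
a member vanishes on the hyperplane and has rank at most two. If not, they share
a real linear factor, and $Z$ contains a subspace of codimension two. A form
vanishing on such a subspace has rank at most four.
\end{proof}

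The next lemma uses the second-order cone constraints of \cite{SZ,BA13}. It is
also needed in Sect.~\ref{s5}.

\begin{lem}\label{wedge}
Let $h$ have signature $(N-1,1)$, and write $\{h\le0\}=L\cup(-L)$ with $L$
convex. For $u,v\in\R^N$ put $S=\{z:h(z)\le0,\ (u^Tz)(v^Tz)\ge0\}$. If, for some
choice of the two signs,
\begin{equation}\label{soc}
X\succeq0,\quad h\bullet X\le0,\quad u^TXv\ge0,\quad Xu\in\pm L,\quad Xv\in\pm L,
\end{equation}
then $X\in\cK(S)$. Consequently $S$ is representable.
\end{lem}

\begin{proof}
Fix the signs. We may assume that $X$ spans an extreme ray of the cone
\eqref{soc}. Put $y=Xu$ and $w=Xv$.

Suppose that $h(y)=0$. Write $X=yy^T/(u^Ty)+X'$, omitting the first term if
$y=0$. Then $y\in S$, $X'\succeq0$, $X'u=0$ and $h\bullet X'\le0$. By (F1),
$X'\in\cK(S)$. The case $h(w)=0$ is symmetric.

Now let $h(y)<0$ and $h(w)<0$. If $u^TXv>0$, the last three constraints are
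inactive. Then $X$ is extreme in $\{X\succeq0,\ h\bullet X\le0\}$, so it has
rank one by (F1) and lies in $\cK(S)$. If $u^TXv=0$, then
\[
X=\frac{yy^T}{u^Ty}+\frac{ww^T}{v^Tw}+X',\qquad X'\succeq0,\quad X'u=X'v=0 .
\]
Let $\alpha,\beta<0$ be the values of $h\bullet$ on the first two terms. Add
$\frac{\alpha}{\alpha+\beta}X'$ to the first term and
$\frac{\beta}{\alpha+\beta}X'$ to the second. The resulting matrices have
$h\bullet{}\le0$ and annihilate $v$ and $u$, respectively. By (F1) they lie in
$\cK(S)$.

Every $zz^T$ with $z\in S$ satisfies \eqref{soc} for some signs. So $\cK(S)$ is
the sum of the four cones \eqref{soc}.
\end{proof}

The following is a split counterpart of (F4). Its proof uses the separability
constraint of \cite{BA26}, and a rank count of the kind used in \cite{ZCX}.

\begin{lem}\label{join}
If $h$ has signature $(2,1)$, then $J=\{(x,y)\in\R^6:h(x)=h(y)=0\}$ is
representable.
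\end{lem}

\begin{proof}
Identify $\R^3$ with the symmetric $2\times2$ matrices, $h$ with $-\det$, and
$L$ with the positive semidefinite cone. Let $\mathcal C\subset\R^{3\times3}$ be
the convex cone generated by $xy^T$ with $x,y\in\partial L$. The injective
linear map $C\mapsto Y$ defined by $xy^T\mapsto x\otimes y$ takes these
generators to the matrices $ww^T$ with $w\in\R^4$ and $w_1w_4=w_2w_3$. By (F1),
$C\in\mathcal C$ if and only if $Y\succeq0$, and then $C$ is a sum of $\rank Y$
generators. Hence
\[
\mathcal X=\left\{X=\begin{bmatrix}X_1&C\\C^T&X_2\end{bmatrix}\succeq0:\
h\bullet X_1=h\bullet X_2=0,\ C\in\mathcal C\right\}
\]
is a spectrahedron. It suffices to prove $\mathcal X\subseteq\cK(J)$, for then
$\cK(J)$ is the sum of $\mathcal X$ and its image under $y\mapsto-y$. Let $X$
span an extreme ray of $\mathcal X$.

(a) Suppose that $\rank C\le2$. Put $G=C^TX_1^+$ and
$X'=X_2-GX_1G^T\succeq0$. The space $\cR(C^T)$ is spanned by vectors of $L$, so
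it lies in the span of two independent $y_1,y_2\in\partial L$. Write
$G=y_1u^T+y_2v^T$. Then $C=X_1uy_1^T+X_1vy_2^T$. Applying $C$ to the supporting
functionals of $L$ at $y_2$ and at $y_1$ gives $X_1u,X_1v\in L$.

Apply Lemma \ref{wedge} to $X_1$ with $u$ and one of $\pm v$. We obtain
$X_1=\sum_jx_jx_j^T$ with $h(x_j)=0$, where the products $(u^Tx_j)(v^Tx_j)$ are
all nonnegative or all nonpositive. The same then holds for the numbers
$h(Gx_j)$, whose sum is $-h\bullet X'$. So there are $\theta_j\ge0$ with sum $1$
and $h(Gx_j)+\theta_j\,h\bullet X'=0$. Now $X$ is the sum of the matrices
\[
\begin{bmatrix}x_j\\Gx_j\end{bmatrix}\begin{bmatrix}x_j\\Gx_j\end{bmatrix}^T
+\theta_j\begin{bmatrix}0&0\\0&X'\end{bmatrix}.
\]
The $j$th has range in $\R x_j\times\R^3$, where $h(x)$ vanishes identically. By
(F1), applied to $h(y)$, it lies in $\cK(J)$.

(b) Suppose that $\rank C=3$. Then $r=\rank X\ge3$ and $\rank Y\ge3$. The
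symmetric perturbations with range in $\cR(X)$ form a space of dimension
$r(r+1)/2$. To remain in $\mathcal X$ in both directions, a small perturbation
need only satisfy two linear conditions if $\rank Y=4$, and six if $\rank Y=3$.
Extremality therefore forces $r=\rank Y=3$.

Thus $C=\sum_{i=1}^3x_iy_i^T$ with independent triples $x_i$ and $y_i$ in
$\partial L$. The automorphisms of $L$ act triply transitively on its boundary
rays. After applying one to $y$, we may assume that each $y_i$ is a positive
multiple of $x_i$. Then $C\succ0$ and $h\bullet C=0$. Also $X_1\succ0$ and
$X_2=CX_1^{-1}C$, because $r=3$. Simultaneous diagonalization gives matrices
$W_\nu\succeq0$, indexed by at most three distinct numbers $\nu$, with
\[
X_1=\sum W_\nu,\qquad C=\sum\nu W_\nu,\qquad X_2=\sum\nu^2W_\nu .
\]
Since $h\bullet$ vanishes on these three matrices, the Vandermonde determinant
gives $h\bullet W_\nu=0$. By (F1), $X$ is a sum of matrices $zz^T$ with
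$z=(x,\nu x)\in J$.
\end{proof}

\begin{thm}\label{yes}
If Assumption \ref{as} fails, then $(h_1,h_2)$ has an LMI certificate.
\end{thm}

\begin{proof}
We consider the first of (A1)--(A5) that fails. In the first four cases we write
$Z$ as a finite union of cones covered by Lemma \ref{pieces}. We change the
basis of the pencil freely.

\medskip\noindent\textbf{(A1) fails.} Then $Z$ is the union of its intersections
with the null spaces of the members. Each intersection is of type (a). For all
but finitely many $t$, the matrix $H_1+tH_2$ has maximal rank, and each of its
null vectors extends to a smooth family $z(t)$. Differentiating
$(H_1+tH_2)z(t)=0$ and multiplying by $z(t)^T$ gives $q_2(z(t))=0$. So these
null spaces lie in $Z$, and their union is of type (b).

\medskip\noindent\textbf{(A2) fails.} The zero set of a member of rank at most
two is a union of at most two subspaces. On each, $Z$ is of type (a).

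\medskip\noindent\textbf{(A3) fails.} We use Kronecker's normal form for real
symmetric pencils \cite{Th}. The pair is a direct sum of a zero pair, a pair in
$m$ variables with a nonsingular member, and pairs
$\big(\sum_{j=1}^kp_jw_{j-1},\ \sum_{j=1}^kp_jw_j\big)$ with $k\ge1$. If $e$ is
the sum of the numbers $k$, the maximal rank is $m+2e\le4$.
\begin{itemize}
\item If $e=0$, the forms depend on at most four variables, and they are coprime
by (A2). So $Z$ is of type (c).
\item If $e=1$, then $q_i=pw_i+g_i(y)$ with at most two variables $y$. The set
$Z\cap\{p=0\}$ is a finite union of subspaces, and the rest of $Z$ is of type
(c).
\item If $e=2$, then $q_i=p_1\alpha_i+p_2\beta_i$ with linear forms
$\alpha_i,\beta_i$. So $Z$ consists of the subspaces $\{p_1=p_2=0\}$ and
$\{p_1=\beta_1=\beta_2=0\}$, and the family
$\{p_2=tp_1,\ \alpha_1+t\beta_1=\alpha_2+t\beta_2=0\}$ of type (b).
\end{itemize}

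\noindent\textbf{(A4) fails.} By (A1) no member is semidefinite. So there are
coordinates $(p,y)$, $p=(p_0,p_1,p_2)$, with $q_1=p_0p_2-p_1^2$ and
$q_2=g(p)+p^TMy$. Put $c(t)=(1,t,t^2)^T$. Then $Z$ consists of
$Z\cap\{p_0=p_1=0\}$, which is of type (a), and the family
\[
\{p_1=tp_0,\quad p_2=tp_1,\quad p_0\,g(c(t))+c(t)^TMy=0\},
\]
which is of type (b).

\medskip\noindent\textbf{(A5) fails.} There are two real members of rank $3$,
both indefinite, or two conjugate ones. In the second case $q_1+iq_2$ is a sum
of three squares of complex linear forms. Accordingly, $Z=\varphi^{-1}(J)$ or
$Z=\varphi^{-1}(J')$ for a linear map $\varphi:\R^N\to\R^6$. So $Z$ is
representable by Lemma \ref{join}, (F4) and Lemma \ref{ops}. It remains to show
that $Z^\circ$ is dense in $Z$. By Lemma \ref{plane}, it suffices that the
regular points are dense.

By (A3), $\Pi=\cR(\varphi)$ is $\R^6$ or a hyperplane. Let $G_\lambda$ denote the
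members of the pencil defining $J$ or $J'$. In both cases
$G_\lambda G_\mu^{-1}G_\lambda$ belongs to that pencil whenever $G_\mu$ is
invertible. Let $w=(x,y)$ be a point of $J\cap\Pi$ or $J'\cap\Pi$ with
$x,y\ne0$. It is regular in $\R^6$. If it is not regular for the restricted
pair, then $\Pi$ has a normal vector $\nu=G_\lambda w$, and
$\nu^TG_\mu^{-1}\nu=0$ for all invertible $G_\mu$. Every member is then singular
on $\Pi$, contrary to (A3).

For $J'$, only the origin remains, and it is a limit of regular points by
scaling. For $J$, consider $(0,y)\in J\cap\Pi$; the points $(x,0)$ are
symmetric. The case $\Pi=\R^6$ is clear. Otherwise $\Pi=\{\xi^Tx=\zeta^Ty\}$,
with $\xi,\zeta\ne0$ by (A2). Move $y$ slightly along $\{h=0\}$ so that
$\zeta^Ty\ne0$. Then take for $x$ the appropriate small multiple of a fixed zero
of $h$ outside $\xi^\perp$. This gives nearby points of $J\cap\Pi$ with
$x,y\ne0$.
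\end{proof}

\section{No LMI certificate when Assumption \ref{as} holds}\label{s4}

We start from Scheiderer's criterion \cite{Sch}, in a form close to that of
Fawzi \cite{Fa}.

\begin{lem}\label{crit}
Let $S$ be representable. There is a finite-dimensional space $\cU$ of
semialgebraic functions on $S$, bounded on bounded sets, such that every form in
$\cP(S)$ is, on $S$, a sum of squares of elements of $\cU$.
\end{lem}

\begin{proof}
Write $\cP(S)=\{\pi(Y):Y\in\mathcal A,\ Y\succeq0\}$ with $\pi$ linear and
$\mathcal A$ affine. After passing to a face of the semidefinite cone, we may
assume that $\mathcal A$ contains some $Y_0\succ0$. For $z\in S$, SDP duality
gives $B(z)\succeq0$ and $\beta(z)\ge0$ with
\[
\pi(Y)(z)={\rm tr}(B(z)Y)+\beta(z)\qquad\text{for all }Y\in\mathcal A .
\]
They can be chosen semialgebraic in $z$. Taking $Y=Y_0$ shows that they are
bounded on bounded sets. For $Y\succeq0$ the trace is the squared Frobenius norm
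of $Y^{1/2}B(z)^{1/2}$. Let $\cU$ be spanned by $\sqrt{\beta}$ and the entries
of $B^{1/2}$.
\end{proof}

The case $d=2$ of the next lemma is due to Stengle \cite{St}. We need all $d$.

\begin{lem}\label{stengle}
The polynomial $p(\tau,s)=\tau^3+(\tau+\tau^3-s)^2$ is nonnegative for $s\ge0$.
For no integer $d\ge1$ is $p(\tau,\sigma^d)$ a sum of squares in
$\R[\tau,\sigma]$.
\end{lem}

\begin{proof}
For $\tau<0\le s$, the square is at least $\tau^2+\tau^6\ge|\tau|^3$. This gives
nonnegativity.

Suppose that $p(\tau,\sigma^d)=\sum_jr_j^2$, and write $s=\sigma^d$. The Newton
polygon of each $r_j$ lies in half that of the sum \cite{Re}. So each monomial
$\tau^is^e$ of $r=r_j$, where $e\in\frac1d\mathbb Z$, satisfies $i+e\ge1$ and
$i+3e\le3$. Thus
\[
r=\alpha s+\sum_{0\le e\le2/3}\beta_e\tau s^e
+\sum_{0\le e\le1/3}\gamma_e\tau^2s^e+\kappa\tau^3 .
\]
On the curve $s=\tau+\tau^3$, $\tau>0$, we have $\sum r_j^2=\tau^3$, so
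$|r|\le\tau^{3/2}$. Letting $\tau\to0$ gives $\beta_0=-\alpha$ and $\beta_e=0$
for $0<e<1/2$. The terms $\alpha s+\beta_0\tau$ therefore equal $\alpha\tau^3$
on the curve. As $\tau\to\infty$, each other term is a constant times
$\tau^m(1+O(\tau^{-2}))$ with $2\le m\le3$. Hence
$r=\sum_{2\le m\le3}c_m\tau^m+O(\tau)$, and the bound $|r|\le\tau^{3/2}$ forces
all $c_m=0$. So $\sum r_j^2=O(\tau^2)$, a contradiction.
\end{proof}

\begin{lem}\label{obs}
Let $S$ and $\cU$ be as in Lemma \ref{crit}. There do not exist linear
coordinates $x_0,\dots,x_{N-1}$, invertible matrices $D_\epsilon$
$(\epsilon>0)$, positive integers $a,b,d$ and a map
$\psi:(-\delta,\delta)\times(0,\delta)\to S$ with the following properties.
\begin{itemize}
\item[\rm(i)] For $u\in\cU$, the function $u\circ\psi$ extends analytically to a
neighbourhood of $(0,0)$.
\item[\rm(ii)] For $\tau\in\R$ and $\sigma>0$, the point
$D_\epsilon^{-1}\psi(\epsilon^a\tau,\epsilon^b\sigma)$ converges as
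$\epsilon\to0$, and the first four coordinates of the limit are
$(1,\tau,\tau^2,\tau^3-\sigma^d)$.
\item[\rm(iii)] Every limit of points of $D_\epsilon^{-1}S$ as $\epsilon\to0$
satisfies $x_0x_2=x_1^2$ and $x_0x_3\le x_1x_2$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that they exist. The form $F=x_1x_2+(x_1+x_3)^2$ is nonnegative on the
set described in (iii). Indeed, $x_0=0$ gives $F=x_3^2$, while at
$(1,\tau,\tau^2,\tau^3-s)$ we have $F=p(\tau,s)$. Put $F_\eta=F+\eta\|x\|^2$
with $\eta>0$. By (iii) and compactness of the sphere,
$F_\eta\circ D_\epsilon^{-1}\in\cP(S)$ for small $\epsilon$.

Give $\tau,\sigma$ the weights $a,b$. The germs $u\circ\psi$ form a
finite-dimensional space. Choose a basis $v_1,\dots,v_m$ adapted to its
filtration by weighted order. Then the lowest-weight parts $r_j$ of the $v_j$,
of weights $w_j$, are linearly independent polynomials. The vector $v_\epsilon$
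with entries $\epsilon^{-w_j}v_j(\epsilon^a\tau,\epsilon^b\sigma)$ converges
pointwise to $r=(r_j)$. By Lemma \ref{crit},
\[
F_\eta\big(D_\epsilon^{-1}\psi(\epsilon^a\tau,\epsilon^b\sigma)\big)
=v_\epsilon^TG_{\epsilon,\eta}v_\epsilon,\qquad G_{\epsilon,\eta}\succeq0 .
\]
Choose $m$ points with $\sigma>0$ at which the values of $r$ form a basis of
$\R^m$. Evaluating there and using (ii) shows that $G_{\epsilon,\eta}$ is
bounded as $\epsilon\to0$. The same evaluation bounds its limit points as
$\eta\to0$. Passing to both limits gives $p(\tau,\sigma^d)=r^TGr$ with
$G\succeq0$. This holds for $\sigma>0$, hence identically, and contradicts Lemma
\ref{stengle}.
\end{proof}

\begin{lem}\label{sec}
Let $k\ge3$ and $N\ge k+2$, and assume {\rm(A1)}. There is a nonempty open set
of real hyperplanes on which the restricted pair satisfies {\rm(A1)} and every
complex member of rank at least $k$ keeps rank at least $k$.
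\end{lem}

\begin{proof}
Restriction to $\xi^Tz=0$ preserves the rank of a symmetric matrix $H$ if
$\xi\notin\cR(H)$. If $\xi=Hy$, the rank drops by one when $y^THy\ne0$, and by
two otherwise. For a member of rank at least $k$, the $\xi$ that bring the rank
below $k$ thus form a set of complex dimension at most $k$. The union over the
pencil has dimension at most $k+1<N$, so a generic real $\xi$ avoids it.

Now take a regular point $z$ and a vector $\xi\perp z$ outside the span of
$H_1z,H_2z$. The point $z$ is regular for the restricted pair. By the implicit
function theorem, all nearby hyperplanes also contain regular points.
\end{proof}

\begin{thm}\label{no}
If Assumption \ref{as} holds, then $(h_1,h_2)$ has no LMI certificate.
\end{thm}

\begin{proof}
We show that, for any nonzero linear form $l$, no closed cone $S$ with
$Z^\circ\subseteq S\subseteq Z$ is representable. Suppose that one is. We reduce
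to $N=5$, find suitable points of $Z$, and apply Lemma \ref{obs} at one of them.

\medskip\noindent\textbf{(Reduction to $N=5$)} A non-real member of rank at most
two spans the pencil together with its conjugate, contrary to (A3). So all
complex members have rank at least four, except possibly one real member of rank
three.

Let $N\ge6$, and choose a generic hyperplane in the open set of Lemma \ref{sec}
with $k=4$. On it, $l$ is nonzero and some member still has rank at least five.
The exceptional member keeps rank three. Its null space has dimension
$N-3\ge3$, so a generic hyperplane section of that space is still not contained
in $Z$. Thus Assumption \ref{as} persists, and the section of $S$ is
representable by Lemma \ref{ops}. By induction we may take $N=5$.

Choose the basis of the pencil so that $H_2$ is invertible. Put $T=H_2^{-1}H_1$,
and let $\chi$ be its minimal polynomial, of degree $r$. Each eigenvalue of $T$
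has one Jordan block, except possibly one eigenvalue $\theta$ with two. If both
of these blocks had size at least two, then
$\cN(T-\theta I)\subseteq\cR(T-\theta I)$. Since $H_2T$ is symmetric, $q_1$ and
$q_2$ would vanish on $\cN(T-\theta I)$, contrary to (A4). Hence $r\in\{4,5\}$.

\medskip\noindent\textbf{(Choice of points)} For $z\in\R^5$ define the
polynomial
\[
U_z(\lambda)=\chi(\lambda)\,z^TH_2(\lambda I-T)^{-1}z ,
\]
of degree less than $r$. Expansion at $\lambda=\infty$ shows that $z\in Z$ if
and only if $\deg U_z\le r-3$. For $g\in\R[\lambda]$, the matrix
$(g(\lambda)^2I-g(T)^2)(\lambda I-T)^{-1}$ is polynomial in $\lambda$, so
\begin{equation}\label{cong}
U_{g(T)z}\equiv g^2U_z\pmod\chi .
\end{equation}
Let $W$ be the set of $z\in Z$ for which $U_z$ has a simple real root that is
not a root of $\chi$. It is open in $Z$. We show that it is nonempty.

For a root $\theta$ of $\chi$, put $\chi_\theta=\chi/(\lambda-\theta)$. Then
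$U_z(\theta)=z^TH_2\chi_\theta(T)z$. The matrix $\chi_\theta(T)$ is nonzero and
has range in $\cN(T-\theta I)$. So this quadratic form has rank one or two, and
its real zeros lie in two real hyperplanes. By Lemma \ref{plane}, there is
$z\in Z$ with $U_z$ coprime to $\chi$.

If $z\notin W$, then $U_z$ does not change sign on $\R$, because its degree is
at most two. For small $\delta>0$ and the right sign, $U'=\pm(1-\delta\lambda)$
is coprime to $\chi$ and has the sign of $U_z$ at every real root of $\chi$. A
unit of $\R[\lambda]/(\chi)$ that is positive at the real roots is a square, by
the Chinese remainder theorem and Hensel's lemma. So $U'\equiv g^2U_z$ for some
$g$. By \eqref{cong}, $U_{g(T)z}=U'$. As $\deg U'=1\le r-3$, we get
$g(T)z\in W$.

\medskip\noindent\textbf{(Normal form)} Let $z\in W$, with simple root $t$. Put
\[
H=H_1-tH_2,\qquad q=q_1-tq_2,\qquad e_j=(T-tI)^{-j}z,\qquad
m_j=z^TH_2(T-tI)^{-j}z .
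\]
Then $m_{-1}=m_0=m_1=0\ne m_2$, and
\[
e_i^TH_2e_j=m_{i+j},\qquad e_i^THe_j=m_{i+j-1}\qquad(0\le i,j\le3).
\]
The second Gram matrix is anti-triangular and invertible. So $e_0,\dots,e_3$ are
independent. Let $e'$ span their $H$-orthogonal complement. Then $q(e')\ne0$,
because $H$ is invertible, and $e_0^TH_2e'=e_1^THe'=0$. Use the basis
$e_0,\dots,e_3,e'$, and give the coordinates $x_0,\dots,x_4$ the weights
$0,2,4,6,3$. We obtain
\begin{align*}
q_2&=m_2(2x_0x_2+x_1^2)+(\text{weight}>4),\\
q&=2m_2(x_0x_3+x_1x_2)+q(e')x_4^2+(\text{weight}>6).
\end{align*}
After multiplying $x_1,\dots,x_4$ and the two forms by nonzero reals, the
leading parts become
\begin{equation}\label{model}
x_0x_2-x_1^2\qquad\text{and}\qquad x_0x_3-x_1x_2+x_4^2 .
\end{equation}
In particular, $z=e_0$ is regular. Near it, $Z\cap\{x_0=1\}$ has an analytic
parametrization $\psi(\tau,\sigma)$ by $x_1=\tau$, $x_4=\sigma$.

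\medskip\noindent\textbf{(Conclusion)} By Lemma \ref{plane}, $W^\circ$ is a
nonempty open subset of the regular part of $Z$, and it lies in $S$. The
functions in $\cU$ are analytic on a dense open subset of $W^\circ$. Choose $z$
in that subset. Then (i) of Lemma \ref{obs} holds.

Put $D_\epsilon={\rm Diag}(1,\epsilon^2,\epsilon^4,\epsilon^6,\epsilon^3)$. The
forms $\epsilon^{-4}q_2\circ D_\epsilon$ and $\epsilon^{-6}q\circ D_\epsilon$
are polynomial in $\epsilon$ and reduce to \eqref{model} at $\epsilon=0$. This
gives (iii). For $x_0=1$, the Jacobian of \eqref{model} in $(x_2,x_3)$ is
invertible. The implicit function theorem therefore gives
\[
D_\epsilon^{-1}\psi(\epsilon^2\tau,\epsilon^3\sigma)\longrightarrow
(1,\tau,\tau^2,\tau^3-\sigma^2,\sigma),
\]
which is (ii) with $(a,b,d)=(2,3,2)$. This contradicts Lemma \ref{obs}.
\end{proof}

\begin{cor}\label{gen}
{\rm(a)} Suppose that $h_1=h_2=0$ has a real solution and that
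$\det(\lambda_1H_1+\lambda_2H_2)$ is a nonzero square-free binary form. Then an
LMI certificate exists if and only if $n\le3$.

{\rm(b)} For $m\ge4$, the convex hull of the matrices $zz^T$, where $z=(x,y)$
and $x,y\in\R^m$ are orthonormal, is not a shadow.
\end{cor}

\begin{proof}
(a) For $n\le3$, (A3) fails. Let $n\ge4$. Every complex member has rank at least
$n$, and some member is invertible. A nonzero point of $Z$ that is not regular
would produce a multiple root of the determinant. So Assumption \ref{as} holds.

(b) Take $h_1=\|x\|^2-\|y\|^2$ and $h_2=x^Ty$. All complex members have rank $m$
or $2m$, and orthonormal pairs are regular points. By Theorem \ref{no} and Lemma
\ref{ops}, the cone $\{h_1=h_2=0\}\subset\R^{2m}$ is not representable.
\end{proof}

Part (b) shows that the theorem (F4) of Zhou, Chen and Xia has no analogue for
larger Stiefel manifolds with two columns.

\section{Application to the CDT problem}\label{s5}

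Let $B_1,B_2\succ0$ and $E_i=\{h_i\le0\}$. The CDT problem minimizes $f$ over
$E_1\cap E_2$. We say that it has an \emph{exact SDP formulation} if the convex
hull of $\{(x,xx^T):x\in E_1\cap E_2\}$ is a shadow. Equivalently,
$\{q_1\le0,\ q_2\le0\}$ is representable. If the interiors of the ellipsoids are
disjoint, the feasible set has at most one point, so we exclude this case.

\begin{thm}\label{cdt}
Suppose that $E_1$ and $E_2$ have a common interior point. The CDT problem has
an exact SDP formulation if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] one of $E_1,E_2$ contains the other;
\item[\rm(b)] $\lambda_1h_1+\lambda_2h_2$ is a product of two real affine
functions for some $\lambda\ne0$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{(Proof for sufficiency)} Case (a) follows from (F1), and the case $n=1$
from (F2). In case (b) with $n\ge2$, the matrix $\lambda_1B_1+\lambda_2B_2$ is
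not definite, so $\lambda_1\lambda_2<0$. After positive scalings,
$h_1-h_2=l_1l_2$. Then
\[
E_1\cap E_2=\{h_1\le0,\ l_1l_2\ge0\}\cup\{h_2\le0,\ l_1l_2\le0\},
\]
and Lemma \ref{wedge} applies to both parts.

\medskip\noindent\textbf{(Proof for necessity)} Suppose that (a) and (b) fail
but an exact formulation exists. If $h_2\le0$ on $\partial E_1$, then
$E_1\subseteq E_2$. If $h_2\ge0$ on $\partial E_1$, the interior of $E_2$ meets
$E_1$ and avoids its boundary, so $E_2\subseteq E_1$. Hence $h_2$ takes both
signs on $\partial E_1$, and no member is semidefinite. Together with the
failure of (b), this gives (A2). It also gives $n\ge3$, since every member has
rank at most two when $n=1$, and the cubic determinant has a real root when
$n=2$.

As $H_1$ is invertible, there are finitely many singular members up to scaling.
Their null spaces give affine subspaces of dimension at most $n-3$, which cannot
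disconnect $\partial E_1$. So $Z$ has a regular point. Apply Lemma \ref{sec}
repeatedly with $k=3$. We obtain a three-dimensional affine section, again a
pair of ellipsoids, that satisfies (A1) and (A2). Thus we may take $N=4$. By
Lemma \ref{ops}, $S=\{q_1=0,\ q_2\le0\}$ is representable. Let $\cU$ be given by
Lemma \ref{crit}.

Work in the chart $l=1$ near a regular point. Use $s=-q_2$ and a suitable affine
function $t$ as coordinates on the surface $q_1=0$. This gives an analytic
semialgebraic map $\phi(t,s)$ with $q_1(\phi)=0$ and $q_2(\phi)=-s$. An
ellipsoid contains no line, so by Lemma \ref{plane} the curve
$\gamma(t)=\phi(t,0)$ lies in no hyperplane of $\R^4$. After shrinking the
interval, $\gamma,\gamma',\gamma'',\gamma'''$ are independent at each point.

There are $t_0$ and $d\ge1$ such that, for every $u\in\cU$, the function
$u(\phi(t_0+\tau,\sigma^d))$, $\sigma>0$, extends analytically to a
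neighbourhood of the origin. This is Puiseux's theorem with a parameter, and we
recall the argument. For $u$ in a basis of $\cU$, the function $u\circ\phi$
satisfies a square-free polynomial equation over $\R[t,s]$ and is continuous
outside an algebraic curve. For all but finitely many $t_0$, that curve and the
zeros of the leading coefficient and discriminant are confined to $s=0$ in a
complex neighbourhood of $(t_0,0)$. The roots then become single-valued and
meromorphic after a substitution $s=\sigma^d$. The function $u\circ\phi$ is one
of them, and its boundedness excludes a pole.

Take the basis $e_j=\gamma^{(j)}(t_0)/j!$, $0\le j\le3$, and give $x_j$ the
weight $j$. Then $\gamma(t_0+\tau)=(1,\tau,\tau^2,\tau^3)+O(\tau^4)$. Comparing
coefficients in $q_i(\gamma)=0$ yields
\[
q_i=\alpha_i(x_0x_2-x_1^2)+\beta_i(x_0x_3-x_1x_2)+(\text{weight}>3).
\]
Here $\alpha_1=-q_1(e_1)\ne0$, because $B_1\succ0$. The vectors
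$(\alpha_i,\beta_i)$ are independent by regularity. Hence
\[
g=q_2-\frac{\alpha_2}{\alpha_1}q_1=\beta(x_0x_3-x_1x_2)+(\text{weight}>3),
\qquad\beta\ne0 .
\]
Reversing $\tau$ changes the sign of $\beta$, so assume $\beta>0$. Put
\[
D_\epsilon={\rm Diag}(1,\epsilon^d,\epsilon^{2d},\epsilon^{3d}),\qquad
\psi(\tau,\sigma)=\phi(t_0+\tau,\beta\sigma^d).
\]
Property (i) of Lemma \ref{obs} holds by the choice of $t_0$ and $d$. Property
(iii) holds because $q_1=0$ and $g\le0$ on $S$. Finally,
$\phi(t_0+\tau,s)=\gamma(t_0+\tau)+sw+O(s|\tau|+s^2)$ for some vector $w$, so
\[
D_\epsilon^{-1}\psi(\epsilon^d\tau,\epsilon^3\sigma)\longrightarrow
(1,\tau,\tau^2,\tau^3+\kappa\sigma^d)
\]
for some constant $\kappa$. The identity $g(\psi)=-\beta\sigma^d$ gives
$\kappa=-1$. So (ii) holds with $(a,b)=(d,3)$, contradicting Lemma \ref{obs}.
\end{proof}

The proof shows that (a) or (b) always holds for $n\le2$. Two balls satisfy (b)
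in every dimension, in agreement with \cite{KOY}. In contrast, the concentric
ellipsoids
\[
x_1^2+x_2^2+x_3^2\le1,\qquad\tfrac12x_1^2+2x_2^2+3x_3^2\le1
\]
are not nested, and all their members have rank at least three. So no SDP
relaxation with a fixed feasible set is exact for all quadratic objectives on
their intersection. This covers every fixed level of the moment hierarchy, and
every shadow obtained by combining the constraints of \cite{BA13,YB,An,BA26}. It
does not conflict with the polynomial-time solvability of the CDT problem
\cite{Bi}, which does not rely on such a relaxation.

\section{Concluding remarks}

The two conclusions of the S-lemma with equality separate when a second equation
is added. The certificate survives as a closed chain of multipliers. The LMI
survives only in the five degenerate cases of Theorem \ref{yes}. For generic
solvable data it first fails at $n=4$ for two equations, and at $n=3$ for two
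ellipsoids with crossing boundaries. We have not classified pairs of nonconvex
inequalities, or systems of three or more equations. We also give no bound on
the length of the chain in $({\rm E}_3)$.

\end{document}
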